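\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Logarithmic linearly ordered colourings\\ from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A colouring of the vertices of a hypergraph by integers is linearly ordered
  (LO) if the largest colour in each edge occurs there only once. H{\aa}stad,
  Martinsson, Nakajima, and \v{Z}ivn\'y showed that an LO 2-colourable
  3-uniform hypergraph with $n\geq 4$ vertices and $m$ edges can be LO coloured
  with $\log_2 n$ colours in time $O(n^3+nm)$~[APPROX'24]. We give a simpler
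  proof, with the same number of colours and the same running time. We label
  the vertices by binary vectors, shorten the labels by the pigeonhole
  principle, and colour each vertex by the number of leading zeros in its
  label.
\end{abstract}

\section{Introduction}

A \emph{linearly ordered} (LO) \emph{$k$-colouring} of a hypergraph is a map
from its vertices to $\{0,\ldots,k-1\}$ whose maximum on each edge is attained
at exactly one vertex. For a 3-uniform hypergraph, an LO 2-colouring gives the
colours $0,0,1$ to every edge, so finding one is the NP-hard problem monotone
1-in-3-SAT. Barto, Battistelli, and Berg~\cite{BBB21} asked what happens if an
LO 2-colouring is promised to exist but more colours may be used. They
conjectured that the problem stays NP-hard for any constant number of colours,
and Krokhin and Vagnozzi~\cite{KV26} have proved this for three colours.

On the algorithmic side, Nakajima and \v{Z}ivn\'y~\cite{NZ23} achieved roughly
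$n^{1/3}$ colours for hypergraphs with $n$ vertices, and Louis, Newman, and
Ray~\cite{LNR24} roughly $n^{1/5}$. H{\aa}stad, Martinsson, Nakajima, and
\v{Z}ivn\'y~\cite[Theorem~1]{HMNZ24} brought the number down to a logarithm. We
give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
  Let $H$ be an LO 2-colourable 3-uniform hypergraph with $n\geq 4$ vertices
  and $m$ edges. An LO colouring of $H$ with at most $\log_2 n$ colours can be
  computed deterministically in time $O(n^3+nm)$.
\end{theorem}

Let $A$ be the $m\times n$ incidence matrix of $H$. The proof in~\cite{HMNZ24}
works with the system $Av=1^m$ modulo~2. It first eliminates and propagates the
variables that the system forces, until none is left; this leads to a
hypergraph with edges of sizes two and three. It then shows that a random
solution vanishes on half of the vertices on average, and derandomises the
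choice by conditional expectations. These vertices get the lowest colour, and
the rest are coloured recursively, with brute force for the last twenty.

We keep the use of parity, but start from the homogeneous system $Av=0^m$ and
allow vectors as values. A \emph{labelling of dimension $d$} assigns to each
vertex a \emph{label} in $\F_2^d$. Call it \emph{good} if
\begin{center}
  on every edge, the three labels sum to zero but are not all zero.
\end{center}
Gaussian elimination provides a good labelling, and counting leading zeros
turns it into an LO $(d+1)$-colouring. To make $d$ small we use one
observation: every edge has at least two vertices with nonzero labels, so a
vector that labels at most one vertex can safely be factored out. By the
pigeonhole principle there is such a vector until $d$ drops to about
$\log_2(n/2)$.

Thus forced variables need no treatment, there is no probabilistic argument to
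derandomise, and the hypergraph is never modified. Like~\cite{HMNZ24}, we use a
search of constant size to get the exact bound. Ours guesses the colours of
four vertices, and serves only to improve $\log_2(n+2)$ to $\log_2 n$.

\paragraph{Related work.}
The paper~\cite{HMNZ24} contains two further results, which we do not reprove:
a bound of $2+\frac12\log_2 m$ colours, and a randomised algorithm over the
rationals that uses about $1.5\log_2 n$ colours. Bedert, Nakajima, Okrasa, and
\v{Z}ivn\'y~\cite{BNOZ25} obtain $0.999\log_2 n$ colours in polynomial time.
They combine the first of these results with a sparsification algorithm whose
analysis uses the polynomial Freiman--Ruzsa theorem.

The ingredients of our proof have appeared elsewhere. Variables of 1-in-3-SAT
are represented by vectors over $\F_2$ in~\cite{BNOZ25}. In the language of
Nakajima, Verwimp, and \v{Z}ivn\'y~\cite{NVZ26}, a good labelling is a solution
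to \emph{detrivialised equations} over $\F_2^d$. They round such solutions,
over other groups, to non-monochromatic colourings by looking at the first
nonzero coordinate. Factoring out a harmless vector for as long as one exists
is how Green and Ruzsa~\cite{GR07} construct small Freiman models over $\F_2$,
and lowering the dimension while keeping given vectors nonzero is the
\emph{critical problem} of Crapo and Rota~\cite{CR70}. Our contribution is to
notice that this kind of dimension reduction, applied to labels used at most
once, proves Theorem~\ref{thm:main}. No result from these works is needed
below.

\section{Algorithm based on vectors modulo 2}\label{sec:algo}

Let the vertices of $H$ be $1,\ldots,n$. All linear algebra is over $\F_2$. We
begin by finding the labelling from which the algorithm starts.

\begin{lemma}\label{lem:start}
  Given $H$ as in Theorem~\ref{thm:main}, one can find in time $O(n^3+nm)$ a
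  good labelling of dimension at most $n$ in which at most one nonzero vector
  occurs as a label on the vertices $1,2,3,4$.
\end{lemma}

\begin{proof}
  For each of the 16 sets $S\subseteq\{1,2,3,4\}$, compute a basis
  $v^1,\ldots,v^d$ of the solutions $v\in\F_2^n$ to
  \[
    Av=0^m,\qquad v_x=v_y\ \text{ for } x,y\in S,\qquad
    v_x=0\ \text{ for } x\in\{1,2,3,4\}\setminus S,
  \]
  and give each vertex $x$ the label $(v^1_x,\ldots,v^d_x)$. The labels satisfy
  the same equations, so we may return any of these labellings in which no edge
  has three zero labels. To see that there is one, let $Z$ be the set of
  vertices of colour 0 in an LO 2-colouring, and take $S=Z\cap\{1,2,3,4\}$.
  Every edge has exactly two vertices in $Z$, so the indicator vector of $Z$ is
  a solution that does not vanish on any whole edge. Hence there is no edge on
  which all the basis vectors vanish.

  The time bound is that of ordinary elimination. Start with the standard basis
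  and take the equations in turn. Each has at most three terms, so it is tested
  on the whole basis in time $O(n)$. If some basis vector violates it, add that
  vector to the other violators and discard it; this costs $O(n^2)$ and happens
  at most $n$ times. Checking the edges at the end costs $O(nm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take the labelling from Lemma~\ref{lem:start} and do the following, where $d$
  always denotes the current dimension.
  \begin{enumerate}
    \item While some nonzero $w\in\F_2^d$ is the label of at most one vertex,
      apply to all labels a linear map $\F_2^d\to\F_2^{d-1}$ with kernel
      $\{0,w\}$. (Explicitly, choose $i$ with $w_i=1$, replace each label $a$
      by $a+a_iw$, and delete coordinate $i$, which is now zero.)
    \item Colour each vertex by the number of leading zeros in its label, an
      element of $\{0,\ldots,d\}$.
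  \end{enumerate}

  The labelling stays good in Step~1. Indeed, linear maps preserve zero sums.
  Moreover, before an iteration each edge has at least two vertices with
  nonzero labels, as its labels sum to zero and are not all zero. A nonzero
  label becomes zero only if it equals $w$, and this happens to at most one
  vertex.

  Step~2 gives an LO colouring. Given an edge, let $j$ be the first coordinate
  in which one of its labels has a 1. The three labels sum to zero, so exactly
  two of them have a 1 there. These two vertices get colour $j-1$, and the
  third gets a larger colour.

  We now count the colours. By linearity, when Step~1 ends there is still at
  most one nonzero vector among the labels of $1,2,3,4$. Each of the other
  nonzero vectors labels at least two of the remaining $n-4$ vertices. Hence
  \[
    2(2^d-2)\leq n-4,\qquad\text{that is,}\qquad d+1\leq\log_2 n.
  \]

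  Finally, Step~1 has at most $n$ iterations. To find $w$, read the labels as
  binary numbers and count the occurrences of $1,\ldots,n$. One of these
  numbers occurs at most once; use the least such number if it is below $2^d$,
  and stop otherwise. Thus each iteration takes time $O(n^2)$, as does Step~2,
  and the total is $O(n^3+nm)$.
\end{proof}

\begin{remark}
  One can omit the set $S$ and solve the single system $Av=0^m$. The count then
  reads $2(2^d-1)\leq n$, which gives at most $\log_2(n+2)$ colours. To reach
  $\log_2 n$, the mere existence of a good labelling is not enough. The Fano
  plane has seven vertices and a good labelling by the nonzero vectors of
  $\F_2^3$. It has no LO 2-colouring, since each vertex lies in three of the
  seven edges and 3 does not divide 7.
\end{remark}

\begin{remark}
  We have taken edges to be sets of three vertices. If edges of the form
  $(x,x,y)$ are also allowed, then every such $x$ has colour 0 in all LO
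  2-colourings. Add all these vertices to $S$ in Lemma~\ref{lem:start}, and
  never choose the common label of $S$ as $w$ in Step~1. Then these vertices
  keep a nonzero label. The count is unchanged, because it already sets that
  label aside.
\end{remark}

\section{Concluding remarks}

Up to exchanging 0 and 1, an LO 2-colouring is the same thing as a good
labelling of dimension one. The algorithm can therefore be seen as
approximating the least dimension of a good labelling, and the promise is used
only to get it started. Our rule for choosing $w$ is a cautious one: factoring
out $w$ fails only if some edge has the labels $w,w,0$. It would be interesting
to know whether a more careful choice leads to an equally elementary proof that
$(1-\varepsilon)\log_2 n$ colours can be achieved in polynomial time, as
in~\cite{BNOZ25}.

\end{document}
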